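\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\QED}{Q.E.D.\par\medskip}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\begin{document}

\begin{center}
{\Large\bf Duality of quantum spectral curves\\[3pt]
for two--matrix models and irregular Gaudin systems}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spectral duality of the two--matrix model is extended to Lax matrices with
operator entries, where it becomes an identity between differential operators
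with commuting coefficients. The proof allows poles of any order, including at
infinity, and any ramification. An inverse theorem shows that every rational
$\mathfrak{gl}_m$ Gaudin model has a dual. For the two--matrix model the joint
spectrum of the quantum Hamiltonians is determined, for all complex potentials
of degree at least three. It consists of the scalar operators having a
quasipolynomial solution in either of the two dual variables.
\end{abstract}

\section{Introduction}

Let $V_1$, $V_2$ be polynomials of degrees $d_1+1$, $d_2+1$. The two--matrix
model gives a pair of Hermitian $N\times N$ matrices the weight
\begin{equation}
\exp K\tr\big(M_1M_2-V_1(M_1)-V_2(M_2)\big),
\end{equation}
and is solved by two families of biorthogonal polynomials. Multiplying the first
family by $e^{-KV_1(x)}$ gives quasipolynomials $\psi_n(x)$ with recursions
\begin{equation}\label{rec}
x\psi_n=\sum_{k=n-d_2}^{n+1}Q_{nk}\psi_k,\qquad
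-\frac1K\pa_x\psi_n=\sum_{k=n-1}^{n+d_1}P_{nk}\psi_k ,
\end{equation}
whose extreme coefficients are nonzero. One may use the first recursion to
eliminate all but $d_2+1$ consecutive $\psi_n$ from the second. This
\emph{folding} yields a differential system with a polynomial matrix $D_1(x)$ of
degree $d_1$. The opposite elimination yields a matrix $D_2(y)$, of size $d_1+1$
and degree $d_2$, which governs the Fourier--Laplace transforms of the $\psi_n$.
Spectral duality is the identity
\begin{equation}\label{classical}
\det(y\1-D_1(x))=c\,\det(x\1-D_2(y)),\qquad c\neq0 .
\end{equation}
Bertola, Eynard and Harnad proved it for finite $N$ in \cite{BEH1}. In
\cite{BEH2} they treated the large $N$ regime with constant recursion
coefficients, where they identified both sides with a Sylvester resultant. Luu
\cite{Luu} applied that argument to other pairs of operators.

In these results the coefficients of $D_1$ and $D_2$ are numbers. In the
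corresponding quantum integrable system they are operators, subject to the
Gaudin relations
\begin{equation}\label{gaudin}
[D_{ij}(x),D_{kl}(x')]=\e\,
\frac{\delta_{il}\big(D(x)-D(x')\big)_{kj}-\delta_{kj}\big(D(x)-D(x')\big)_{il}}
{x-x'} .
\end{equation}
Here $\e$ is a quantization parameter, independent of $K$ and $N$. The
characteristic polynomial is replaced by Talalaev's quantum spectral curve
$\cdet(\e\pa_x\1-D(x))$, where
\begin{equation}
\cdet M=\sum_{\sigma}\operatorname{sgn}(\sigma)\,
M_{\sigma(1)1}M_{\sigma(2)2}\cdots M_{\sigma(n)n}.
\end{equation}
Its coefficients are the commuting Hamiltonians \cite{Tal,CF}. Gaudin models
with poles of higher order were constructed in \cite{FFT}.

Quantum analogues of (\ref{classical}) are known under a restriction at
infinity. Mukhin, Tarasov and Varchenko \cite{MTV1} quantized the duality of
\cite{AHH} for Lax matrices that have simple poles and are bounded at infinity.
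Vicedo and Young \cite{VY} allowed finite poles of any order, still with
boundedness at infinity; see \cite{CL} for superalgebras. Yamakawa \cite{Yam}
quantized Boalch's simply-laced systems \cite{Boa}, whose Lax matrices grow at
most linearly. We know of no quantum duality theorem for polynomial growth of
arbitrary degree, which is what the two--matrix model requires.

The purpose of this paper is to remove the restriction. In Section \ref{fold} we
prove
\begin{equation}\label{main}
\delta_1(x)\cdet(y\1-D_1(x))=\delta_2(y)\cdet(x\1-D_2(y)),\qquad [y,x]=\e ,
\end{equation}
with explicit scalar polynomials $\delta_1,\delta_2$, for dual Gaudin matrices
with arbitrary poles (Theorem \ref{dual}). We then show that every Gaudin model
is realized faithfully in such a pair (Theorem \ref{inverse}). In Section
\ref{two} we recover (\ref{classical}) as a case of (\ref{main}) with $\e=0$, and
quantize it explicitly. In Section \ref{spec} we find the spectrum of the
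resulting Hamiltonians (Theorem \ref{spectrum}).

Several ideas are borrowed. Evaluating one Manin determinant in two ways is the
method of \cite{CF,VY}, and may be viewed as the quantum form of the resultant
argument of \cite{BEH2}. Pencils $xA+yB+C$ with $A,B$ simultaneously diagonal are
the setting of \cite{Boa,Yam}; here $A$ and $B$ are arbitrary. Producing
polynomial parts from pencils with a singular leading block is standard in linear
systems theory. Part (i) of Theorem \ref{dual} is a Heisenberg analogue of the
symmetrization theorem for shift of argument algebras (see \cite{MY}). In Section
\ref{spec}, the description of a Bethe algebra by scalar differential operators
follows \cite{MTV3}, and the use of a cyclic vector in a nilpotent limit follows
\cite{FFR}.

\section{Folding and quantum Lax matrices in duality}\label{fold}

Fix $\e\in\C$, possibly zero. Let $\mathcal A$ be an associative complex algebra
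with unit, and let $x,y$ commute with $\mathcal A$ and satisfy $[y,x]=\e$.

\begin{definition}\rm
A \emph{quantum pencil} is an $n\times n$ matrix $L=xA+yB+C$, where $A,B$ have
complex entries and $C$ has entries in $\mathcal A$ satisfying
\begin{equation}\label{ccr}
[C_{ij},C_{kl}]=\e\,(A_{il}B_{kj}-B_{il}A_{kj}).
\end{equation}
\end{definition}

The right side of (\ref{ccr}) is a numerical antisymmetric form. Hence every
numerical pencil $xA+yB+C^0$ can be quantized: take the algebra defined by
(\ref{ccr}) and give each central linear combination of the $C_{ij}$ its value at
$C^0$. For $\e\ne0$ this is an algebra of canonical variables.

The relations (\ref{ccr}) are preserved by $L\mapsto g_1Lg_2$ with
$g_1,g_2\in GL_n(\C)$. Put $m=\rank B$ and choose $g_1,g_2$ so that
\begin{equation}
g_1Lg_2=\begin{pmatrix}y\1_m&0\\0&0\end{pmatrix}+G(x),\qquad
G=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}.
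\end{equation}
By (\ref{ccr}), the coefficients of $G_{22}(x)$ commute with every $C_{ij}$. We
say that $L$ \emph{folds in $x$} if they are complex numbers and
$\det G_{22}(x)\not\equiv0$. We then set
\begin{equation}\label{D1}
D_1(x)=G_{12}G_{22}^{-1}G_{21}-G_{11},\qquad
\delta_1(x)=\frac{\det G_{22}(x)}{\det(g_1g_2)} .
\end{equation}
Thus $y\1-D_1(x)$ is what remains of the linear system after $n-m$ unknowns are
eliminated. Another choice of $g_1,g_2$ conjugates $D_1$ by a constant matrix.
Folding in $y$, $D_2(y)$ and $\delta_2(y)$ are defined by the symmetry
$(x,A,\e)\leftrightarrow(y,B,-\e)$.

For a numerical pencil, $\delta_1$ is the coefficient of $y^m$ in $\det L$. Such
a pencil therefore folds in $x$ exactly when $\deg_y\det L=\rank B$, and then so
does its quantization.

Write $w$ for Weyl ordering, the linear map that sends a commutative monomial in
$x,y,C_{ij}$ to the average of all orderings of its factors.

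\begin{theorem}\label{dual}
Let $L$ be a quantum pencil, and put $\hat E=\cdet L=\sum\hat E_{rs}x^ry^s$.
\begin{enumerate}
\item[(i)] $\hat E=w(\det(xA+yB+C))$, and the elements $\hat E_{rs}$ of
$\mathcal A$ commute.
\item[(ii)] If $L$ folds in both variables, both sides of (\ref{main}) equal
$\hat E$.
\item[(iii)] In that case $D_1$ satisfies (\ref{gaudin}), and $D_2$ satisfies
(\ref{gaudin}) with $-\e$ in place of $\e$.
\end{enumerate}
\end{theorem}

\pf (i) The commutator
\[
[L_{ij},L_{kl}]=\e(A_{il}B_{kj}-B_{il}A_{kj})+\e(A_{kl}B_{ij}-B_{kl}A_{ij})
\]
is symmetric in $i,k$; that is, $L$ is a Manin matrix. Take Grassmann variables
$\theta_1,\dots,\theta_n$ and put $\xi_j=\sum_i\theta_iL_{ij}$. Then
\begin{equation}\label{xi}
\xi_j\xi_l+\xi_l\xi_j=\sum_{i,k}\theta_i\theta_k[L_{ij},L_{kl}]=0,\qquad
\xi_1\cdots\xi_n=\theta_1\cdots\theta_n\,\hat E .
\end{equation}
So $\hat E$ is unchanged if the factors in each term of the determinant are
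written in any other fixed order of the columns. Averaging over these orders
gives $\hat E=w(\det L)$.

Since $x,y$ commute with $C$, we have $w(f(C)x^ry^s)=w(f)\,w(x^ry^s)$. It
therefore suffices to show that the two elements
\[
\Delta_s=w\big(\det(x_sA+y_sB+C)\big),\qquad s=1,2,
\]
commute for all complex numbers $x_s,y_s$. Take Grassmann row vectors
$\zeta_1,\zeta_2$ and column vectors $\eta_1,\eta_2$. Put
\[
c_s=\zeta_sC\eta_s,\qquad \mathbf a_{st}=\zeta_sA\eta_t,\qquad
\mathbf b_{st}=\zeta_sB\eta_t ,
\]
so that $\mathbf a,\mathbf b$ are $2\times2$ matrices with central nilpotent
entries. Powers of $c_s$ are Weyl ordered, so $\Delta_s$ is the Berezin integral
of $\exp(c_s+x_s\mathbf a_{ss}+y_s\mathbf b_{ss})$ over $\zeta_s,\eta_s$. By
(\ref{ccr}),
\[
[c_1,c_2]=\e(\mathbf b_{12}\mathbf a_{21}-\mathbf a_{12}\mathbf b_{21}),
\]
which is central. For a polynomial $f$ in two $2\times2$ matrices, let
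$\varphi(f)=\int e^{c_1+c_2}f(\mathbf a,\mathbf b)$, integrated over all four
vectors. Then $\Delta_1\Delta_2=\varphi(f)$, where $f$ is the Taylor polynomial
of degree $2n$ of
\[
\exp\Big(\sum_s(x_s\mathbf a_{ss}+y_s\mathbf b_{ss})
+\frac\e2(\mathbf b_{12}\mathbf a_{21}-\mathbf a_{12}\mathbf b_{21})\Big).
\]
Likewise $\Delta_2\Delta_1=\varphi(f^t)$, where
$f^t(\mathbf a,\mathbf b)=f(\mathbf a^t,\mathbf b^t)$.

We conclude by Gelfand's transposition trick. Let $g\in GL_2(\C)$ act on the
index $s$ of $\zeta_s$, and contragrediently on that of $\eta_s$. This preserves
the integral and $c_1+c_2$, and conjugates $\mathbf a,\mathbf b$ by $g$. Hence
$\varphi(f)=\varphi(f_0)$ and $\varphi(f^t)=\varphi(f_0^t)$, where $f_0$ is the
average of $f$ under conjugation by $U(2)$. The polynomial $f_0$ is
$GL_2$-invariant. A generic pair of $2\times2$ matrices is conjugate to a pair of
symmetric ones: diagonalize the first, then symmetrize the second by a diagonal
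conjugation. Thus $f_0^t=f_0$, and $\Delta_1\Delta_2=\Delta_2\Delta_1$.

(ii) By (i), $\cdet(g_1Lg_2)=\det(g_1g_2)\hat E$, so we may take $g_1=g_2=\1$.
Allow coefficients rational in $x$, and for $j\le m$ put
\[
\xi'_j=\xi_j-\sum_{k>m}\xi_k\,(G_{22}^{-1}G_{21})_{kj}
=\sum_{i\le m}\theta_i\,(y\1-D_1)_{ij}.
\]
Let $\Xi=\xi_{m+1}\cdots\xi_n$. By (\ref{xi}), $\Xi\,\xi_1\cdots\xi_{j-1}\xi_k=0$
for $k>m$. We can therefore replace $\xi_j$ by $\xi'_j$ successively for
$j=m,m-1,\dots,1$, and obtain
\[
\Xi\,\xi_1\cdots\xi_m=\Xi\,\xi'_1\cdots\xi'_m
=\Xi\,\theta_1\cdots\theta_m\cdet(y\1-D_1).
\]
The coefficient of $\theta_{m+1}\cdots\theta_n\theta_1\cdots\theta_m$ is $\hat E$
on the left and $\det G_{22}\cdot\cdet(y\1-D_1)$ on the right. The formula with
$D_2$ follows by symmetry.

(iii) First regard the $C_{ij}$ as commuting variables with Poisson bracket
$\{C_{ij},C_{kl}\}=A_{il}B_{kj}-B_{il}A_{kj}$, and let $D$ be given by
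(\ref{D1}). Put
\[
\mathsf l=(\1,\,-G_{12}G_{22}^{-1}),\qquad
\mathsf r=\begin{pmatrix}\1\\-G_{22}^{-1}G_{21}\end{pmatrix}.
\]
Then $\mathsf lG=(-D,0)$ and $G\mathsf r=\binom{-D}{0}$, whence
$dD=-\mathsf l\,(dC)\,\mathsf r$. With primes denoting values at $x'$,
\[
\{D_{ij},D'_{kl}\}=(\mathsf lA\mathsf r')_{il}(\mathsf l'B\mathsf r)_{kj}
-(\mathsf lB\mathsf r')_{il}(\mathsf l'A\mathsf r)_{kj}.
\]
Here $\mathsf lB\mathsf r'=\mathsf l'B\mathsf r=\1$. Since $(x-x')A=G-G'$, we
also have $\mathsf lA\mathsf r'=\mathsf l'A\mathsf r=(D'-D)/(x-x')$. This is the
Poisson form of (\ref{gaudin}).

The entries of $D$ have degree at most two in $C$. For such polynomials
$[w(f),w(f')]=\e\,w(\{f,f'\})$, so $w(D)$ satisfies (\ref{gaudin}). For
$i,j\le m<k,l$ we have $[C_{ik},C_{lj}]=-\e\delta_{ij}A_{lk}$. Hence $D_1-w(D)$
is a scalar function of $x$ times $\1$, and such a term changes neither side of
(\ref{gaudin}). The statement for $D_2$ follows by symmetry. \QED

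The choice $A=\diag(0,\1)$, $B=\diag(\1,0)$ gives the duality of \cite{MTV1,VY}.
Polynomial parts of higher degree appear when the coefficient of $x$ in $G_{22}$
is singular.

No type of spectral curve is excluded. Let $f=\sum f_{ij}x^iy^j$ have degree
$k\ge1$ in $x$ and $m\ge1$ in $y$. With $\chi_0=\chi_{k+1}=0$, the linear forms
\[
y\psi_j-\psi_{j+1}\quad(0\le j<m),\qquad
x\chi_{i+1}-\chi_i+\sum_jf_{ij}\psi_j\quad(0\le i\le k)
\]
are the rows of a pencil with determinant $\pm f$, $\rank A=k$ and $\rank B=m$.
Its quantization folds in both variables.

We next show that every Gaudin model occurs. Let $\e\ne0$. Fix distinct points
$z_\alpha$, orders $k_\alpha$, a degree $d\ge1$ and a complex $m\times m$ matrix
$\Lambda$. Let $\mathcal U$ be the algebra generated by the entries of the
$m\times m$ matrices $R_i$, $R_{\alpha,i}$ in
\begin{equation}\label{univ}
D(x)=\Lambda x^d+\sum_{i=0}^{d-1}R_ix^i
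+\sum_\alpha\sum_{i=1}^{k_\alpha}\frac{R_{\alpha,i}}{(x-z_\alpha)^i},
\end{equation}
subject only to (\ref{gaudin}). Adding $cx^d\1$ to $D$ preserves (\ref{gaudin}).
It acts on the quantum curve by the automorphism $y\mapsto y-cx^d$, so it does
not change the span of the Hamiltonians. We may thus assume that $\Lambda$ is
invertible.

\begin{theorem}\label{inverse}
There is a quantum pencil, folding in both variables, for which $D\mapsto D_1$
defines an injective homomorphism $\mathcal U\to\mathcal A$. The dual matrix
$D_2(y)$ has size $m(d+\sum k_\alpha)$.
\end{theorem}

\pf Take unknown $m$-vectors $\psi_0,\dots,\psi_d$ and $\chi_{\alpha,i}$
$(1\le i\le k_\alpha)$, and put $\chi_{\alpha,0}=0$. Let the rows of $L$ be
\begin{gather*}
x\psi_i-\psi_{i+1}+q_i\psi_0\quad(0\le i<d),\qquad
(x-z_\alpha)\chi_{\alpha,i}-\chi_{\alpha,i-1}+q_{\alpha,i}\psi_0,\\
y\psi_0-\Lambda\psi_d-\sum_{i<d}p_i\psi_i-\sum_{\alpha,i}p_{\alpha,i}\chi_{\alpha,i}.
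\end{gather*}
For each label $\kappa=i$ or $(\alpha,i)$, the $m\times m$ matrices
$p_\kappa,q_\kappa$ satisfy
$[(p_\kappa)_{kl},(q_\kappa)_{rs}]=\e\delta_{rl}\delta_{ks}$, and all other
commutators vanish. These are exactly the relations (\ref{ccr}).

The block inverted when folding in $x$ has determinant
$\pm\prod(x-z_\alpha)^{mk_\alpha}$. The block inverted when folding in $y$ is
$-\Lambda$. So both foldings exist, and $D_2$ has size
$\rank A=m(d+\sum k_\alpha)$. With $p_d=\Lambda$, elimination gives
\[
D_1(x)=\sum_{i=0}^dp_i\Big(x^i+\sum_{j<i}q_jx^{i-1-j}\Big)
-\sum_{\alpha,i}p_{\alpha,i}\sum_{j\le i}\frac{q_{\alpha,j}}{(x-z_\alpha)^{i+1-j}} .
\]
This has the form (\ref{univ}), so Theorem \ref{dual}(iii) gives the
homomorphism.

By (\ref{gaudin}), commutators of generators of $\mathcal U$ are affine in the
generators, so ordered monomials span $\mathcal U$. Filter $\mathcal A$ by degree
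in the $p_\kappa$, and consider the symbols of the images of the generators. At
$q_{\alpha,1}=-\1$, with all other $q_\kappa=0$, these symbols become the entries
of the $p_\kappa$. They are therefore algebraically independent, and the images
of the ordered monomials are linearly independent. \QED

\section{The two--matrix case}\label{two}

Write $a=d_1$, $b=d_2$, and let $P,Q$ be as in (\ref{rec}). For $N>b$, take rows
$N-b,\dots,N$ of $y-P$ and rows $N-1,\dots,N+a-1$ of $x-Q$. They involve the
columns $N-b-1,\dots,N+a$, so they form a square numerical pencil. Its two
foldings are the matrices $D_1,D_2$ of the Introduction, and $\delta_1,\delta_2$
are nonzero constants. Theorem \ref{dual} with $\e=0$ is then (\ref{classical}).
When the diagonals of $P,Q$ are constant, the pencil is the Sylvester matrix of
\cite{BEH2}, up to sign.

From now on let $a,b\ge2$. We bring this pencil to a normal form. For $k\ge2$ put
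\begin{equation}
J_k(x,y;p,q)=\begin{pmatrix}
x+q_1&-1&&&\\
q_2&x&-1&&\\
\vdots&&\ddots&\ddots&\\
q_{k-1}&&&x&-1\\
p_0-y&p_1&\cdots&p_{k-2}&x+p_{k-1}-q_1
\end{pmatrix},
\end{equation}
and for nonzero constants $\lambda,\mu$ put
\begin{equation}\label{L}
L=\begin{pmatrix}J_a(x,\lambda y;p,q)&X\\Y&J_b(y,\mu x;p',q')\end{pmatrix}.
\end{equation}
Indices in each block start at $0$.

The two outer columns of the pencil built from $P,Q$ contain neither $x$ nor $y$,
and each has two nonzero entries. Eliminate these two unknowns, and list the
others as $\psi_N,\dots,\psi_{N+a-1};\psi_{N-1},\dots,\psi_{N-b}$. Then $x$ and
$y$ occupy the positions shown in (\ref{L}), and the diagonal blocks are lower
Hessenberg with nonzero superdiagonal. A lower triangular conjugation of each
block brings it to companion form. Thus the finite $N$ matrices $D_1,D_2$ are, up
to constant conjugation, the foldings of (\ref{L}) with numerical entries and
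$q=q'=0$.

Now let $\e\neq0$. On the polynomial ring
\[
F=\C[p_0,\dots,p_{a-1},\,p'_0,\dots,p'_{b-1},\,X_{ij}]
\]
put $\pa_{ij}=\pa/\pa X_{ij}$ and
\begin{equation}\label{rep}
q_{i+1}=-\e\lambda\frac\pa{\pa p_i},\quad
q'_{j+1}=\e\mu\frac\pa{\pa p'_j},\quad
Y_{ji}=-\e\pa_{ij}+\e\lambda\mu\,\delta_{i,0}\delta_{j,b-1}\pa_{a-1,0}.
\end{equation}

\begin{proposition}\label{twomat}
With the entries (\ref{rep}), $L$ is a quantum pencil. Its foldings are
polynomial Gaudin matrices $D_1(x)$ and $D_2(y)$, of sizes $b+1$ and $a+1$, and
\begin{equation}\label{qdual}
-\lambda\cdet(y\1-D_1(x))=\hat E=-\mu\cdet(x\1-D_2(y)).
\end{equation}
Moreover, with uniquely determined monic $\hat U=\sum\hat u_ix^i$ and
$\hat V=\sum\hat v_jy^j$ of degrees $a$ and $b$,
\begin{equation}\label{shape}
\hat E=(\hat V(y)-\mu x)(\hat U(x)-\lambda y)+\sum_{i<a,\;j<b}\hat H_{ij}\,x^iy^j .
\end{equation}
The operators $\hat u_i,\hat v_j,\hat H_{ij}$ generate a commutative algebra
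$\mathcal B$.
\end{proposition}

\pf Up to antisymmetry, the nonzero commutators required by (\ref{ccr}) are
$[C_{i0},C_{a-1,i}]=-\e\lambda$ in the first diagonal block,
$[C_{j0},C_{b-1,j}]=\e\mu$ in the second, $[X_{ij},Y_{ji}]=\e$, and
$[X_{a-1,0},Y_{b-1,0}]=-\e\lambda\mu$. These are the commutators given by
(\ref{rep}).

Each of the two blocks to be inverted is triangular with $-1$ on the diagonal. So
$D_1,D_2$ are polynomial and $\delta_1,\delta_2$ are constant. Setting $X=Y=0$ in
$\det L$ gives $\delta_1=-\lambda$ and $\delta_2=-\mu$, which proves
(\ref{qdual}).

It follows that $\hat E+\mu x^{a+1}+\lambda y^{b+1}$ has degree at most $a$ in
$x$ and at most $b$ in $y$. Its top term is $\det(xA+yB)=x^ay^b$. In
(\ref{shape}), the coefficients of $y^b$ and of $x^a$ are
$\hat U(x)-\lambda\hat v_{b-1}$ and $\hat V(y)-\mu\hat u_{a-1}$. These determine
$\hat U,\hat V$, and then the $\hat H_{ij}$, as polynomials in the commuting
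$\hat E_{rs}$ and in $\e,\lambda,\mu$. \QED

Formula (\ref{shape}) is the operator version of the known form of the finite $N$
spectral curve \cite{BE}. We shall need $\hat U$ explicitly. Put
\[
r_l(x)=x^l+q_1x^{l-1}+\dots+q_l,\qquad
U_0(x)=(x-q_1)r_{a-1}+\sum_{l=0}^{a-1}p_lr_l .
\]
Denote the unknowns of the two blocks by $\psi_l$ and $\phi_j$. The first $a-1$
rows of $L$ give $\psi_l=r_l\psi_0+\sum_{i<l}x^{l-1-i}(X\phi)_i$. Substituting
this in the other rows gives
\[
\tr D_1=\lambda^{-1}U_0-p'_{b-1}-\sum_j\sum_{i<l}x^{l-1-i}\,Y_{jl}X_{ij}.
\]
By (\ref{qdual}), $\lambda\tr D_1=\hat U-\lambda\hat v_{b-1}$. The terms of
degree $a+b-1$ in $\det L$ are $\tr(\operatorname{adj}(xA+yB)\,C)$. So
$\hat v_{b-1}$, the coefficient of $x^ay^{b-1}$, is the trace $p'_{b-1}$ of the
second diagonal block of $C$. Therefore
\begin{equation}\label{U}
\hat U(x)=U_0(x)+\e\lambda\sum_{k=1}^{a-1}x^{k-1}S_k,\qquad
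S_k=\sum_{i,j}X_{ij}\,\pa_{i+k,j}.
\end{equation}
Terms with an index out of range are omitted, here and below.

\section{The spectrum}\label{spec}

Fix complex potentials $V_1,V_2$ of degrees $a+1,b+1\ge3$, and $\e\ne0$. Choose
$\lambda,\mu$ so that $U=\lambda V_1'=\sum u_ix^i$ and
$V=\mu V_2'=\sum v_jy^j$ are monic. For $N\ge0$, let $F_N\subset F$ consist of
the polynomials homogeneous of degree $N$ in $X$. It is preserved by
$\mathcal B$, since each term of $\hat E$ has equally many factors $X$ and $Y$.
The space of states with the given potentials is
\begin{equation}
\mathcal H_N=F_N\Big/\Big(\sum_i(\hat u_i-u_i)F_N+\sum_j(\hat v_j-v_j)F_N\Big).
\end{equation}
Let $\mathcal B_N$ be the algebra generated by the $\hat H_{ij}$ acting on
$\mathcal H_N$. We record a joint eigenvalue $(H_{ij})$ as the scalar operator
\begin{equation}\label{E}
E=(V(y)-\mu x)(U(x)-\lambda y)+\sum_{i<a,\;j<b}H_{ij}x^iy^j,\qquad y=\e\pa_x .
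\end{equation}
Reversing all products gives the dual operator
\begin{equation}
E^*=(U(x)-\lambda y)(V(y)-\mu x)+\sum_{i<a,\;j<b}H_{ij}y^jx^i,\qquad x=\e\pa_y .
\end{equation}
Finally, let $\mathcal O_N$ be the quotient of $\C[H_{ij},\pi_1,\dots,\pi_N]$ by
the relations expressing
\begin{equation}\label{baxter}
E\big(\pi(x)e^{V_1(x)/\e}\big)=0,\qquad \pi(x)=x^N+\pi_1x^{N-1}+\dots+\pi_N .
\end{equation}

\begin{theorem}\label{spectrum}
\begin{enumerate}
\item[(i)] The map $H_{ij}\mapsto\hat H_{ij}$ extends to an isomorphism
$\mathcal O_N\to\mathcal B_N$, and $\mathcal H_N$ is the regular representation,
of dimension
\[
\nu_N=\binom{N+d_1d_2-1}{N}.
\]
In particular, $E$ is a joint eigenvalue if and only if it has a solution
(\ref{baxter}). Every joint eigenspace is one-dimensional.
\item[(ii)] $E$ is a joint eigenvalue if and only if $E^*$ annihilates
$\sigma(y)e^{V_2(y)/\e}$ for some polynomial $\sigma$ of degree $N$.
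\item[(iii)] If $V_2'(V_1'(x))-x$ has simple roots, there are $\nu_N$ distinct
joint eigenvalues for all but finitely many $\e$.
\end{enumerate}
\end{theorem}

Scalar equations of the kind (\ref{baxter}) arise as a Bethe ansatz in the
two--matrix model with arbitrary $\beta$ \cite{BEMP}. The theorem supplies
Hamiltonians for which (\ref{baxter}) gives the whole spectrum. The count of
scalar solutions is of Heine's type (cf.\ \cite{Sha}), and (ii) is an analogue of
the duality of \cite{MTV2}, where the exponents are linear.

The proof rests on two propositions about the vector $\Omega=X_{0,b-1}^N$.

\begin{proposition}\label{cyclic}
$F_N=\mathcal B\,\Omega$, and $F_N$ is a free module of rank $\nu_N$ over
$\C[\hat u_0,\dots,\hat u_{a-1},\hat v_0,\dots,\hat v_{b-1}]$.
\end{proposition}

\pf Grade $F$ by $\deg p_i=a-i$, $\deg p'_j=b-j$ and $\deg X_{ij}=1+i-j$. On
$F_N$ the degree is bounded below. Temporarily treat $\e,\lambda,\mu$ as
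variables of weights $2,a-1,b-1$, and give $x,y$ weight $1$. By (\ref{rep}), the
$(i,j)$ entry of each of the four blocks of $L$ has weight $1+i-j$. So $\hat E$
has weight $a+b$, and $\hat u_i$, $\hat v_j$, $\hat H_{a-1-m,b-1-n}$ have weights
$a-i$, $b-j$, $m+n+2$.

At $\e=0$ the operators $q,q',Y$ vanish, so $\hat u_i=p_i$, $\hat v_j=p'_j$ and
$\hat H_{ij}=0$. Since $\e,\lambda,\mu$ have positive weights, for their
numerical values we get
\begin{equation}\label{lead}
\hat u_i=p_i+\cdots,\qquad \hat v_j=p'_j+\cdots,\qquad
\hat H_{a-1-m,b-1-n}=\e h_{mn}+\cdots .
\end{equation}
Here $h_{mn}$ is the coefficient of $\e^1\lambda^0\mu^0$, and raises the degree
by $m+n$. The omitted terms raise the degree by less than the displayed ones. By
induction on the degree, the $\nu_N$ monomials of degree $N$ in $X$ form a basis
of $F_N$ over $\C[\hat u,\hat v]$.

At $\lambda=\mu=0$ we have $q=q'=0$, so $h_{mn}$ commutes with $p,p'$. To find it
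modulo $p,p'$, set these to zero too. The diagonal blocks of $L$ become Jordan
blocks, whose inverses have entries $x^{-1-m}$ and $y^{-1-n}$ on the $m$th and
$n$th superdiagonals. Expanding $\hat E$ with the columns of the second block
written first gives
\[
\hat E=y^bx^a+\e\sum_{m,n}x^{a-1-m}y^{b-1-n}\,T_{mn}+O(\e^2),\qquad
T_{mn}=\sum_{i,j}X_{i+m,j-n}\,\pa_{ij}.
\]
Thus $h_{mn}$ acts on $F_N/(p,p')F_N$ as $T_{mn}$.

Identify $X_{ij}$ with $s^it^{b-1-j}$ in $\mathcal R=\C[s,t]/(s^a,t^b)$. Then
$F_N/(p,p')F_N=\operatorname{Sym}^N\mathcal R$ and $\Omega=1^{\otimes N}$, and
$T_{mn}$ is the derivation extending multiplication by $s^mt^n$. The $T_{mn}$
with $(m,n)\ne(0,0)$ are nilpotent. Applying exponentials of their linear
combinations to $\Omega$ gives $\rho^{\otimes N}$ for every $\rho\in\mathcal R$
with constant term $1$. These powers span $\operatorname{Sym}^N\mathcal R$.

By induction on the degree, the operators $p_i,p'_j,h_{mn}$ generate $F_N$ from
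$\Omega$. By (\ref{lead}) and a second such induction, so do
$\hat u_i,\hat v_j,\hat H_{ij}$. \QED

\begin{proposition}\label{solution}
With $y=\e\pa_x$, the operator $\hat E$ annihilates the formal power series
\begin{equation}\label{f}
f(x)=\exp\Big(\frac1{\e\lambda}\int_0^x\hat U\Big)\,
\big(xX_{0,b-1}-X_{1,b-1}\big)^N\ \in F_N[[x]].
\end{equation}
\end{proposition}

\pf The operator $S_k$ in (\ref{U}) is the derivation extending the $k$th power
of the linear map $S:X_{ij}\mapsto X_{i-1,j}$. The $S_k$ commute with each other
and with $U_0$. Since the coefficients of $\hat U$ commute, all the coefficients
in (\ref{U}) commute. Moreover $\exp(-\sum_kx^kS_k/k)$ is the ring automorphism
extending $1-xS$. Hence
\[
f(x)=\exp\Big(\frac1{\e\lambda}\int_0^xU_0\Big)(-X_{1,b-1})^N,\qquad
(\lambda y-U_0)f=0 .
\]

Put $Z_j=\sum_lY_{jl}\,r_l(x)$. From $[p_i,q_{i+1}]=\e\lambda$ we get
\[
[U_0,r_l]=\e\lambda\sum_{i<l}x^{l-1-i}r_i=\e\lambda\,\frac{dr_l}{dx}
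=[\lambda y,r_l].
\]
So $Z_j$ commutes with $\lambda y-U_0$, and $Z_jf$ satisfies the same first order
equation as $f$. The initial value $f(0)$ depends only on $X_{1,b-1}$. It is
killed by all the $q_l$ and, as $b\ge2$, by all the $Y_{j0}$. Thus $Z_jf$
vanishes at $x=0$, and hence identically.

It follows that $\Psi=(f,r_1f,\dots,r_{a-1}f,0,\dots,0)^t$ satisfies $L\Psi=0$.
Indeed, the first $a-1$ rows hold by the definition of $r_l$, the next is
$(U_0-\lambda y)f=0$, and the last $b$ are $Z_jf=0$. In the notation of
(\ref{xi}) this says $\sum_k\xi_k\Psi_k=0$. Multiplying on the left by all the
$\xi_k$ except the first gives $\hat Ef=0$. \QED

\noindent{\bf Proof of Theorem \ref{spectrum}}. (i) By Proposition \ref{cyclic},
$\mathcal H_N$ has dimension $\nu_N$ and cyclic vector $\Omega$. As
$\mathcal B_N$ is commutative, evaluation on $\Omega$ is an isomorphism
$\mathcal B_N\to\mathcal H_N$. So there is a unique
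$\hat\pi\in\mathcal B_N[x]$ with
\[
\hat\pi(x)\,\Omega=(xX_{0,b-1}-X_{1,b-1})^N ,
\]
and it is monic of degree $N$. On $\mathcal H_N$ the exponential in (\ref{f}) is
a constant multiple of $e^{V_1(x)/\e}$. Proposition \ref{solution} then shows
that $\hat H_{ij}$ and $\hat\pi$ satisfy (\ref{baxter}). We obtain a surjection
$\mathcal O_N\to\mathcal B_N$, and it remains to show that
$\dim\mathcal O_N\le\nu_N$.

With $\mathsf y=\e\pa_x+V_1'(x)$, equation (\ref{baxter}) reads
\begin{equation}\label{poly}
-\e\lambda\,(V(\mathsf y)-\mu x)\,\pi'+\sum H_{ij}\,x^i\mathsf y^j\pi=0 .
\end{equation}
Put $g=ab-1$. The number $k=g-i-aj$ takes each value $0,\dots,g$ once as $i<a$
and $j<b$ vary. Write $H_{ij}=\e\lambda^{j+1-b}\tau_k$, and give $x,\pi_k,\tau_k$
the weights $1,k,k$. After division by $\e\lambda^{1-b}$, equation (\ref{poly})
becomes
\begin{equation}\label{top}
-x^{g+1}\pi'+\Big(\sum_{k=0}^g\tau_kx^{g-k}\Big)\pi
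+(\text{terms of weight}<N+g)=0 ,
\end{equation}
where the omitted terms are polynomial in $\e$.

The coefficient of $x^{N+g}$ gives $\tau_0=N$, that is,
\begin{equation}\label{N}
H_{a-1,b-1}=\e N .
\end{equation}
There remain $N+g$ equations in the $N+g$ unknowns
$\pi_1,\dots,\pi_N,\tau_1,\dots,\tau_g$. Their leading forms have weights
$1,\dots,N+g$, and vanish together only if
\[
\frac{\pi'}{\pi}=\frac Nx+\sum_{k\ge1}\frac{\tau_k}{x^{k+1}} .
\]
A logarithmic derivative has only simple poles, so this forces $\tau_k=0$ for
$k\ge1$ and $\pi=x^N$. The leading forms are therefore a regular sequence. By the
weighted B\'ezout formula their quotient ring has dimension
$(N+g)!/(N!\,g!)=\nu_N$. A monomial basis of this ring spans $\mathcal O_N$, by
induction on the weight. Hence $\mathcal O_N\cong\mathcal B_N$.

Finally, $\mathcal O_N$ is a finite complete intersection, hence Gorenstein. Each
of its local factors thus has a one-dimensional socle, and these socles are the
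joint eigenspaces in the regular representation.

(ii) Passing from $E$ to $E^*$ is an involution that exchanges the roles of the
two potentials. By (i), it suffices to construct $\sigma$ when (\ref{baxter})
holds.

Let $\mathcal W$ be the algebra generated by $x,y$ with $[y,x]=\e$. The module
$\C[x]e^{V_1/\e}\cong\mathcal W/\mathcal W(U-\lambda y)$ is simple. So
$1\mapsto\pi e^{V_1/\e}$ defines a surjection
\[
\mathcal W/\mathcal WE\longrightarrow\mathcal W/\mathcal W(U-\lambda y).
\]
These modules are free over $\C[y]$, with bases $1,x,\dots,x^a$ and
$1,x,\dots,x^{a-1}$. The kernel is therefore free of rank one. Represent its
generator by $R\in\mathcal W$, $R\ne0$, of degree at most $a$ in $x$.

On a $\mathcal W$-module that is free of finite rank over $\C[y]$, the trace of
the matrix of $x$ does not depend on the basis. Indeed, a change of basis alters
it by a multiple of the logarithmic derivative of a constant determinant. This
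trace is additive in exact sequences. For our two modules it equals
$V_2'(y)-u_{a-1}$ and $-u_{a-1}$, so on the kernel it equals $V_2'(y)$. Thus
\[
(x-V_2'(y))\,R=\sigma E
\]
for some nonzero $\sigma\in\mathcal W$. Comparing degrees in $x$ shows that
$\sigma\in\C[y]$. Reversing products gives
$E^*\sigma=R^*(\e\pa_y-V_2'(y))$, so $E^*$ kills $\sigma e^{V_2/\e}$. Formula
(\ref{N}), applied to both $E$ and $E^*$, gives $\deg\sigma=N$.

(iii) Treat $\e$ as a variable of weight zero in (\ref{top}). As in (i), the
resulting $\C[\e]$-algebra is spanned by $\nu_N$ monomials. By (i) these are
independent at every $\e\ne0$, so they form a basis over $\C[\e]$.

At $\e=0$ equation (\ref{top}) has the form
\[
\big(V_2'(V_1'(x))-x\big)\,\pi'=h(x)\,\pi ,
\]
where the $\tau_k$ are linear coordinates on the polynomials $h$ of degree at
most $g$. Let $x_1,\dots,x_{ab}$ be the roots of $V_2'(V_1'(x))-x$. Each
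$\pi=\prod_k(x-x_k)^{n_k}$ with $n_k\ge0$ and $\sum n_k=N$ gives a solution. These
are $\nu_N$ distinct points, so the algebra is reduced at $\e=0$. The
discriminant of its trace form is then a nonzero polynomial in $\e$. For nonzero
$\e$ away from its roots, $\mathcal B_N\cong\C^{\nu_N}$. \QED

The last step shows that, as $\e\to0$, the eigenstates are labelled by the ways
of distributing $N$ particles among the $d_1d_2$ critical points of
$V_1(x)+V_2(y)-xy$. These are the filling numbers of the matrix model. We have
determined the spectrum only for the pencil (\ref{L}). The spectra of other
quantum pencils, and the quantum deformation equations in the coefficients of
$V_1$ and $V_2$, are not treated here.

\begin{thebibliography}{99}
\bibitem{AHH} M.~R.~Adams, J.~Harnad, J.~Hurtubise, Dual moment maps into loop
algebras, Lett. Math. Phys. 20 (1990), 299--308.
\bibitem{BE} M.~Berg\`ere, B.~Eynard, Mixed correlation function and spectral
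curve for the 2-matrix model, arXiv:math-ph/0605010.
\bibitem{BEMP} M.~Berg\`ere, B.~Eynard, O.~Marchal, A.~Prats-Ferrer, Loop
equations and topological recursion for the arbitrary-$\beta$ two-matrix model,
arXiv:1106.0332.
\bibitem{BEH1} M.~Bertola, B.~Eynard, J.~Harnad, Duality, biorthogonal
polynomials and multi-matrix models, arXiv:nlin/0108049.
\bibitem{BEH2} M.~Bertola, B.~Eynard, J.~Harnad, Duality of spectral curves
arising in two-matrix models, arXiv:nlin/0112006.
\bibitem{Boa} P.~Boalch, Simply-laced isomonodromy systems, arXiv:1107.0874.
\bibitem{CL} W.~K.~Cheong, N.~Lam, Dualities of Gaudin models with irregular
singularities for general linear Lie (super)algebras, arXiv:2507.00730.
\bibitem{CF} A.~Chervov, G.~Falqui, Manin matrices and Talalaev's formula,
J. Phys. A 41 (2008), 194006.
\bibitem{FFR} B.~Feigin, E.~Frenkel, L.~Rybnikov, Opers with irregular
singularity and spectra of the shift of argument subalgebra, arXiv:0712.1183.
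\bibitem{FFT} B.~Feigin, E.~Frenkel, V.~Toledano Laredo, Gaudin models with
irregular singularities, Adv. Math. 223 (2010), 873--948.
\bibitem{Luu} M.~Luu, Spectral curve duality beyond the two-matrix model,
arXiv:1909.02514.
\bibitem{MY} A.~Molev, O.~Yakimova, Quantisation and nilpotent limits of
Mishchenko--Fomenko subalgebras, arXiv:1711.03917.
\bibitem{MTV1} E.~Mukhin, V.~Tarasov, A.~Varchenko, A generalization of the
Capelli identity, arXiv:math/0610799.
\bibitem{MTV2} E.~Mukhin, V.~Tarasov, A.~Varchenko, Bispectral and
$(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, arXiv:math/0510364.
\bibitem{MTV3} E.~Mukhin, V.~Tarasov, A.~Varchenko, Schubert calculus and
representations of the general linear group, J. Amer. Math. Soc. 22 (2009),
909--940.
\bibitem{Sha} B.~Shapiro, Algebro-geometric aspects of Heine--Stieltjes theory,
J. London Math. Soc. 83 (2011), 36--56.
\bibitem{Tal} D.~Talalaev, Quantization of the Gaudin system,
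arXiv:hep-th/0404153.
\bibitem{VY} B.~Vicedo, C.~Young, $(\mathfrak{gl}_M,\mathfrak{gl}_N)$-dualities
in Gaudin models with irregular singularities, SIGMA 14 (2018), 040.
\bibitem{Yam} D.~Yamakawa, Quantization of simply-laced isomonodromy systems by
the quantum spectral curve method, SUT J. Math. 58 (2022), 23--50.
\end{thebibliography}

\end{document}
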